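# Tensor t-structures on the bounded derived category of an arbitrary Noetherian algebraic stack

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the tensor t-structures on $D^b_{\mathrm{coh},Z}(X)$ for every Noetherian algebraic stack $X$ and every specialization-closed subset $Z\subseteq|X|$. No dualizing complex, excellence, finiteness of dimension, or condition on stabilizers is assumed. The t-structures correspond to the perversity functions satisfying two explicit inequalities, one involving formal fibres and one involving generic depth. In particular, we classify all t-structures on $D^b(\operatorname{mod}R)$ for every commutative Noetherian ring $R$.

## 1. Introduction

Throughout, $X$ is a Noetherian (so quasi-compact and quasi-separated) algebraic stack, and $Z\subseteq |X|$ is stable under specialization. The category $D^b_{\mathrm{coh},Z}(X)$ consists of the complexes with bounded coherent cohomology supported in $Z$. We write $y\rightsquigarrow x$ if $x\in\overline{\{y\}}$.

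A *perversity* on $Z$ is a function $p\colon Z\to\mathbb Z\cup\{\pm\infty\}$ such that $p(y)\le p(x)$ whenever $y\rightsquigarrow x$. We put $\pm\infty+n=\pm\infty$. Perversities are equivalent to Thomason filtrations by subsets of $Z$, via $\phi(n)=\{x:p(x)\ge n\}$. The *weak Cousin condition* says that $p(x)\le p(y)+1$ for every immediate specialization $y\rightsquigarrow x$ in $Z$.

### 1.1. Previous results

Perverse coherent t-structures go back to Deligne; see [Be], [Ga] and [Ka]. Arinkin and Bezrukavnikov [AB, Theorem 3.10] constructed them on stacks with a dualizing complex.

Tensor t-structures on $D^b_{\mathrm{coh},Z}(X)$ are known to correspond to weak Cousin perversities in the following cases.

- $X$ is an affine scheme with a dualizing complex and $Z=X$ (Alonso Tarrío, Jeremías López and Saorín [AJS, Theorem 6.9]).
- $X$ is an affine CM-excellent scheme of finite Krull dimension and $Z=X$ (Takahashi [Ta]).
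- $X$ is a CM-excellent scheme of finite Krull dimension and $Z$ is closed (Clark, Lank, Manali Rahul and Parker [CLMP]; see also Sahoo [Sa]).
- $X$ is an algebraic space with a dualizing complex and $Z=|X|$ (Lank [La, Theorem 1.2]). The version with supports is left open in [La, Remark 1.6].

The weak Cousin condition cannot be the answer in general. Hrbek and Martini [HM, §5] showed that, over a finite-dimensional ring, a codimension function yields a t-structure on $D^b(\operatorname{mod}R)$ exactly when the ring is CM-excellent. The paper [CLMP, §1.2] asks for a global version of their converse to Takahashi's theorem.

### 1.2. The main theorem

For $y\in|X|$, let $X_y$ be the reduced closed substack with underlying set $\overline{\{y\}}$, and let $I_y$ be its ideal sheaf. Fix a smooth surjection $\pi\colon U=\operatorname{Spec}\Lambda\to X$. The scheme $U_y=U\times_XX_y$ is reduced. We call its generic points the *generic lifts* of $y$.

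For $y\rightsquigarrow x$, choose a generic lift $u$ of $x$ and put
$$S=S_{y,x}=\widehat{\mathcal O}_{U_y,u}.$$
If $X$ is a scheme, one can take for $S$ the completion of the local domain $\mathcal O_{\overline{\{y\}},x}$. Define
$$d(y,x)=\operatorname{depth}S,\qquad c(y,x)=\dim S,$$
$$\delta(y,x)=\min\{\operatorname{depth}S_P+\dim S/P\;:\;P\in\operatorname{Spec}S\text{ maps to }y\in|X|\}.$$
These integers do not depend on the choices, and $d\le\delta\le c$ (Lemma 3.1).

**Definition.** A perversity $p$ on $Z$ is *admissible* if, for every $y\in Z$:

- **(A1)** $p(x)\le p(y)+\delta(y,x)$ for all $x\in\overline{\{y\}}$;
- **(A2)** $p(x)\le p(y)+d(y,x)$ for all $x$ in some nonempty open subset of $\overline{\{y\}}$.

For $F\in D^b_{\mathrm{coh}}(X)$ and $x\in|X|$, put
$$\sup\nolimits_xF=\sup\{i:x\in\operatorname{Supp}\mathcal H^i(F)\},$$
$$\operatorname{depth}_xF=\inf\{i:x\in\operatorname{Supp}\mathcal Ext^i(\mathcal O_{X_x},F)\},$$
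where $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$. A perversity $p$ defines full subcategories of $D^b_{\mathrm{coh},Z}(X)$:
$${}^pD^{\le n}=\{F:\sup\nolimits_xF\le p(x)+n\text{ for all }x\in Z\},$$
$${}^pD^{\ge n}=\{F:\operatorname{depth}_xF\ge p(x)+n\text{ for all }x\in Z\}.$$

A t-structure $(\mathcal D^{\le0},\mathcal D^{\ge0})$ on $D^b_{\mathrm{coh},Z}(X)$ is *tensor* if
$$\operatorname{Hom}(E\otimes^{\mathbf L}A,B)=0\quad\text{for all }E\in D^{\le0}_{\mathrm{coh}}(X),\ A\in\mathcal D^{\le0},\ B\in\mathcal D^{\ge1}.$$
This is the usual condition $D^{\le0}_{\mathrm{coh}}(X)\otimes^{\mathbf L}\mathcal D^{\le0}\subseteq\mathcal D^{\le0}$, phrased so that it makes sense when $E\otimes^{\mathbf L}A$ is unbounded. On algebraic spaces it agrees with the notion used in [La] and [CLMP], and on affine schemes it is automatic (Lemma 4.1).

**Theorem A.** *Let $X$ be any Noetherian algebraic stack and $Z\subseteq|X|$ any specialization-closed subset.*

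1. *For a perversity $p$ on $Z$, the pair $({}^pD^{\le0},{}^pD^{\ge0})$ is a t-structure on $D^b_{\mathrm{coh},Z}(X)$ if and only if $p$ is admissible.*
2. *The assignment $p\mapsto({}^pD^{\le0},{}^pD^{\ge0})$ is a bijection from the admissible perversities on $Z$ to the tensor t-structures on $D^b_{\mathrm{coh},Z}(X)$.*

Neither of (A1) and (A2) implies the other (§6).

### 1.3. Consequences

To our knowledge, Theorem A is new already for affine schemes, where it reads as follows.

**Corollary B.** *Let $R$ be any commutative Noetherian ring. The t-structures on $D^b(\operatorname{mod}R)$ correspond bijectively to the order-preserving functions $p\colon\operatorname{Spec}R\to\mathbb Z\cup\{\pm\infty\}$ such that, for every prime $\mathfrak p$:*

1. *$p(\mathfrak q)\le p(\mathfrak p)+i$ whenever $\mathfrak q\supseteq\mathfrak p$ and $H^i_{\mathfrak q}(R_{\mathfrak q}/\mathfrak pR_{\mathfrak q})$ is a faithful $R_{\mathfrak q}/\mathfrak pR_{\mathfrak q}$-module;*
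2. *$p(\mathfrak q)\le p(\mathfrak p)+\operatorname{depth}R_{\mathfrak q}/\mathfrak pR_{\mathfrak q}$ for all $\mathfrak q$ in some nonempty open subset of $V(\mathfrak p)$.*

Say that $X$ is *CM-excellent along $Z$* if, for every $y\in Z$:

- **(E1)** for all $x\in\overline{\{y\}}$, the ring $S_{y,x}$ is equidimensional, and is Cohen–Macaulay at every prime mapping to $y$;
- **(E2)** $X_y$ has a nonempty open Cohen–Macaulay substack.

For a scheme and $Z=X$, this is CM-excellence in the sense of Česnavičius [Če]. It holds for stacks with a dualizing complex and for stacks of finite type over a CM-excellent scheme (Proposition 5.1).

**Corollary C.**

1. *If $X$ is CM-excellent along $Z$, the tensor t-structures on $D^b_{\mathrm{coh},Z}(X)$ correspond bijectively to the perversities with $p(x)\le p(y)+c(y,x)$ for all $y\rightsquigarrow x$ in $Z$.*
2. *$X$ is CM-excellent along $Z$ if and only if, for every $y\in Z$, the function $c(y,-)$ defines a t-structure on $D^b_{\mathrm{coh},\overline{\{y\}}}(X)$.*

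**Corollary D.** *Let $X$ be a Noetherian Deligne–Mumford stack, for example a Noetherian algebraic space.*

1. *Every admissible perversity on $Z$ is weak Cousin.*
2. *If $X$ is CM-excellent along $Z$, the tensor t-structures on $D^b_{\mathrm{coh},Z}(X)$ correspond bijectively to the weak Cousin perversities on $Z$.*
3. *Conversely, suppose that $Z$ is catenary and that, for every closed subset $Z'$ of $|X|$ contained in $Z$, every weak Cousin perversity on $Z'$ defines a t-structure. Then $X$ is CM-excellent along $Z$.*

Corollary D(2) contains all four classifications listed in §1.1. It also settles the case with supports left open in [La], and removes the finite-dimensionality hypothesis from [Ta] and [CLMP]. Corollaries C(2) and D(3) are global versions of the converse of Hrbek and Martini.

### 1.4. Method

We do not descend a classification from a presentation, since admissibility is not preserved by smooth pullback (Example 6.1). Instead we construct truncations directly in $D^b_{\mathrm{coh}}(X)$, by repeatedly coning off socles of local cohomology modules. Conditions (A1) and (A2) make this process terminate. None of the earlier classifications is used.

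Several ingredients are classical. The form of the perverse subcategories and the use of Noetherian induction come from [Be] and [AB]. Lemma 2.1(a) is a standard depth formula; see [FI]. Lemma 2.2 is the duality argument behind Grothendieck's finiteness theorem [SGA2, Exposé VIII]; compare also [Fa]. Lemma 3.4 is a version for complexes on stacks of [EGA, 6.10.6].

## 2. Local algebra

Complexes are graded cohomologically. We write $\inf M$ and $\sup M$ for the infimum and supremum of $\{i:H^i(M)\neq0\}$. Let $(S,\mathfrak n,k)$ be a Noetherian local ring. For $M\in D^+(S)$, put
$$\operatorname{depth}M=\inf\mathbf R\Gamma_{\mathfrak n}M\in\mathbb Z\cup\{+\infty\}.$$
Write $D^b_{\mathrm{fg}}(S)$ for the complexes with bounded, finitely generated cohomology. For such a complex $M$, the complex $\mathbf R\Gamma_{\mathfrak n}M$ is bounded, and its cohomology is unchanged by completing $S$ and $M$.

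**Lemma 2.1.** *Let $K,M\in D^b_{\mathrm{fg}}(S)$ with $K\ne0$, and put $N=\mathbf R\mathrm{Hom}_S(K,M)$.*

(a) *$\operatorname{depth}N=\operatorname{depth}M-\sup K$.*

(b) *Suppose that $\sup K=0$ and that, for some ideal $I\subseteq\mathfrak n$, every $H^j(N)$ is a free $S/I$-module. Then $\operatorname{depth}M=\inf N+\operatorname{depth}S/I$.*

*Proof.* (a) Resolving $K$ by finite free modules and using the Čech complex gives
$$\mathbf R\Gamma_{\mathfrak n}N\cong\mathbf R\mathrm{Hom}_S(K,\mathbf R\Gamma_{\mathfrak n}M).$$
Put $e=\operatorname{depth}M$ and $s=\sup K$. If $e=\infty$, this complex is zero. Otherwise it lies in degrees $\ge e-s$, and its cohomology in degree $e-s$ is $\operatorname{Hom}_S(H^s(K),H^e_{\mathfrak n}(M))$. This group is nonzero, because $H^s(K)$ surjects onto $k$ and $k$ embeds in $H^e_{\mathfrak n}(M)$.

(b) By (a), $\operatorname{depth}M=\operatorname{depth}N$. We may assume $N\neq0$. In the spectral sequence $H^i_{\mathfrak n}(H^j(N))\Rightarrow H^{i+j}_{\mathfrak n}(N)$, the terms vanish unless $i\ge\operatorname{depth}S/I$ and $j\ge\inf N$. The corner term is nonzero and survives. ∎

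Now let $S$ be complete. It has a dualizing complex $\omega$, which we normalize by $\mathbf R\mathrm{Hom}_S(k,\omega)\cong k$. For $M\in D^b_{\mathrm{fg}}(S)$, put $K^i(M)=\operatorname{Ext}^{-i}_S(M,\omega)$. This is a finite $S$-module. By local duality, its Matlis dual is $H^i_{\mathfrak n}(M)$ [Ha, Chapter V].

**Lemma 2.2.** *Let $S$ be complete and $M\in D^b_{\mathrm{fg}}(S)$. For every prime $P$,*
$$\inf\{i:P\in\operatorname{Supp}K^i(M)\}=\operatorname{depth}M_P+\dim S/P.\tag{2.1}$$
*Consequently:*

(a) *$\operatorname{depth}M\le\operatorname{depth}M_P+\dim S/P$ for all $P$;*

(b) *if $i<\operatorname{depth}M_P+\dim S/P$ for all $P\ne\mathfrak n$, then $H^i_{\mathfrak n}(M)$ has finite length.*

*Proof.* Put $r=\dim S/P$. Then $\omega_P[-r]$ is a normalized dualizing complex for $S_P$ [Ha, V.7]. By local duality over $S_P$, the Matlis dual of $K^i(M)_P$ is $H^{i-r}_{PS_P}(M_P)$. This proves (2.1).

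Part (a) follows because $K^i(M)=0$ for $i<\operatorname{depth}M$. In (b), the finite module $K^i(M)$ is supported at $\mathfrak n$, so it and its Matlis dual have finite length. ∎

## 3. Depth on a stack

We use the following standard facts; see [LMB, Chapter 5], [Ol] and [SP].

The space $|X|$ is Noetherian and sober, and $\pi\colon U\to|X|$ is open. Every generic lift of $y$ maps to $y$. Indeed, $\pi^{-1}(y)$ is dense in $U_y$ and is the image of a quasi-compact morphism, so it contains the generic points of $U_y$. If $u$ is a generic lift of $x$, then $I_x$ generates the maximal ideal of $\mathcal O_{U,u}$, because $U_x$ is reduced.

For $A,B\in D^b_{\mathrm{coh}}(X)$, the complex $\mathbf R\mathcal Hom(A,B)$ lies in $D^+_{\mathrm{coh}}(X)$. Its pullback to $U$ is $\mathbf R\mathrm{Hom}_\Lambda(\pi^*A,\pi^*B)$, whose formation commutes with flat extensions of $\Lambda$. For $v\in U$, we write $F_v$ for the stalk of $\pi^*F$ at $v$. Thus $\sup F_v=\sup_{\pi(v)}F$.

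**Lemma 3.1.** *The integers $d(y,x)$, $\delta(y,x)$ and $c(y,x)$ are independent of $(U,u)$, and $d(y,x)\le\delta(y,x)\le c(y,x)$.*

*Proof.* By flatness, every minimal prime of $S=S_{y,x}$ lies over a generic point of $U_y$, and so maps to $y$. Hence $\delta$ is defined and $\delta\le c$. Lemma 2.2(a) gives $d\le\delta$. By (2.1),
$$\delta(y,x)=\min\{i:y\text{ lies in the image of }\operatorname{Supp}K^i(S)\to|X|\}.\tag{3.1}$$

Let $(U',u')$ be a second choice. There is an affine scheme $U''$, étale over $U\times_XU'$, with a point $u''$ lying over both $u$ and $u'$. Replace $u''$ by a generic point of $U''_x$ that specializes to it. The new point still lies over $u$ and $u'$, since these are generic points of $U_x$ and $U'_x$. By symmetry, it suffices to compare $S$ with $S''=\widehat{\mathcal O}_{U''_y,u''}$.

The map $S\to S''$ is flat and local, and both maximal ideals are generated by $I_x$. So the two rings have the same dimension and depth. Moreover, $\mathbf R\mathrm{Hom}_{S''}(k'',\omega\otimes_SS'')\cong k''$, where $k''$ is the residue field of $S''$. Hence $\omega\otimes_SS''$ is a normalized dualizing complex, and $K^i(S'')\cong K^i(S)\otimes_SS''$. By faithful flatness, the supports of $K^i(S)$ and $K^i(S'')$ have the same image in $|X|$. Now apply (3.1). ∎

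In the rest of this section, $A,B,F\in D^b_{\mathrm{coh}}(X)$.

**Lemma 3.2.** *Let $T$ be a Noetherian local ring that is a flat $\Lambda$-algebra, and let $y\in|X|$ be the image of its closed point. Then*
$$\operatorname{depth}(\pi^*F\otimes_\Lambda T)=\operatorname{depth}_yF+\operatorname{depth}T/I_yT.$$
*In particular, $\operatorname{depth}F_v\ge\operatorname{depth}_yF$ for every $v\in\pi^{-1}(y)$, with equality if $v$ is a generic lift of $y$.*

*Proof.* Each $\mathcal E^j=\mathcal Ext^j(\mathcal O_{X_y},F)$ is a coherent sheaf on $X_y$. Its pullback to the reduced scheme $U_y$ is free at the generic points. Freeness at a point is a smooth-local property, so the pullback is free at every point over $y$.

By flat base change, $\operatorname{Ext}^j_T(T/I_yT,\pi^*F\otimes_\Lambda T)$ is therefore a free $T/I_yT$-module. It is nonzero exactly when $y\in\operatorname{Supp}\mathcal E^j$. Apply Lemma 2.1(b) with $K=T/I_yT$. ∎

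**Lemma 3.3.** *We have $\mathbf R\mathcal Hom(A,B)\in D^{\ge1}_{\mathrm{coh}}(X)$ if and only if $\operatorname{depth}_xB\ge\sup_xA+1$ for all $x\in|X|$.*

*Proof.* For $N\in D^+(\Lambda)$ we have $\inf N=\inf_{v\in U}\operatorname{depth}N_v$. Indeed, $\operatorname{depth}N_v\ge\inf N$ for all $v$, with equality at an associated prime of the lowest nonzero cohomology module.

Take $N=\mathbf R\mathrm{Hom}_\Lambda(\pi^*A,\pi^*B)$. By Lemma 2.1(a), $\inf N\ge1$ if and only if $\operatorname{depth}B_v\ge\sup A_v+1$ for all $v\in U$. Conclude by the last assertion of Lemma 3.2. ∎

**Lemma 3.4.** *For every $y\in|X|$, there is a nonempty open subset $V\subseteq\overline{\{y\}}$ such that*
$$\operatorname{depth}_xF=\operatorname{depth}_yF+d(y,x)\quad\text{for all }x\in V.$$

*Proof.* Let $K$ be the Koszul complex on generators of $I=I_y\Lambda$, placed in degrees $\le0$. The complex $N=\mathbf R\mathrm{Hom}_\Lambda(K,\pi^*F)$ has finitely many nonzero cohomology modules, each finite over the reduced ring $\Lambda/I$. They are all locally free on a dense open subset $V'\subseteq U_y$.

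Let $u\in V'$, and let $v$ be a generic point of $U_y$ specializing to $u$. Then $\inf N_u=\inf N_v$. Lemma 2.1(b), applied at $u$ and at $v$, gives
$$\operatorname{depth}F_u=\inf N_u+\operatorname{depth}\mathcal O_{U_y,u}=\operatorname{depth}F_v+\operatorname{depth}\mathcal O_{U_y,u}.$$

Put $V=\pi(V')$, a nonempty open subset of $\overline{\{y\}}$. For $x\in V$, the set $V'\cap U_x$ is a nonempty open subset of $U_x$, so it contains a generic lift $u$ of $x$. For this $u$, the displayed equality is the desired one, by Lemma 3.2. ∎

**Lemma 3.5.** *Let $u$ be a generic lift of $x$, and let $\mathfrak m$ be the maximal ideal of $R=\mathcal O_{U,u}$.*

(a) *$\operatorname{depth}_xF\le\operatorname{depth}_yF+\delta(y,x)$ for all $y\rightsquigarrow x$.*

(b) *If $i<\operatorname{depth}_yF+\delta(y,x)$ for all $y\rightsquigarrow x$ with $y\ne x$, then $H^i_{\mathfrak m}(F_u)$ has finite length.*

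*Proof.* Put $M=F_u\otimes_R\widehat R$, so that $\operatorname{depth}M=\operatorname{depth}_xF$. Every prime $P$ of $\widehat R$ maps to some $y\rightsquigarrow x$, and then $P\supseteq I_y\widehat R$. Since $I_x\widehat R$ is the maximal ideal, a nonmaximal prime maps to a point $y\neq x$. Lemma 3.2 with $T=\widehat R_P$ gives, for each $y\rightsquigarrow x$,
$$\min_{P\mapsto y}\bigl(\operatorname{depth}M_P+\dim\widehat R/P\bigr)=\operatorname{depth}_yF+\delta(y,x).$$
Both assertions now follow from Lemma 2.2. ∎

## 4. Proof of Theorem A

Write $\mathcal D=D^b_{\mathrm{coh},Z}(X)$.

**Lemma 4.1.** *Let $(\mathcal D^{\le0},\mathcal D^{\ge0})$ be a t-structure on $\mathcal D$.*

(a) *It is tensor if and only if $\mathbf R\mathcal Hom(A,B)\in D^{\ge1}_{\mathrm{coh}}(X)$ for all $A\in\mathcal D^{\le0}$ and $B\in\mathcal D^{\ge1}$.*

(b) *If $X$ is an algebraic space, it is tensor if and only if $\mathcal D^{\le0}$ is stable under tensoring with the perfect complexes in $D^{\le0}_{\mathrm{coh}}(X)$.*

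(c) *If $X$ is an affine scheme, it is tensor.*

The condition in (b) is the one in [La, Lemma 2.3].

*Proof.* The "if" part of (a) follows from tensor–Hom adjunction. Suppose that, for some $A\in\mathcal D^{\le0}$ and $B\in\mathcal D^{\ge1}$, the lowest nonzero cohomology sheaf $M$ of $\mathbf R\mathcal Hom(A,B)$ lies in degree $i\le0$. For every $E\in D^{\le0}_{\mathrm{coh}}(X)$ we then have $E[-i]\in D^{\le0}_{\mathrm{coh}}(X)$ and
$$\operatorname{Hom}(E[-i]\otimes^{\mathbf L}A,B)\cong\operatorname{Hom}(\mathcal H^0(E),M).$$
This group is nonzero for $E=M$, which proves (a).

On a Noetherian algebraic space there is a perfect complex $E$ with a map $E\to M$ inducing isomorphisms on $\mathcal H^j$ for all $j\ge0$ (approximation by perfect complexes, [SP, Section 08HH]). The group is nonzero for this $E$, which proves the "if" part of (b). Conversely, if the t-structure is tensor and $E\in D^{\le0}_{\mathrm{coh}}(X)$ is perfect, then $E\otimes^{\mathbf L}A$ lies in $\mathcal D$ and is left orthogonal to $\mathcal D^{\ge1}$. So it lies in $\mathcal D^{\le 0}$.

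If $X$ is affine, the group is nonzero for $E=\mathcal O_X$. This contradicts $A[-i]\in\mathcal D^{\le0}$ and proves (c). ∎

For any perversity $p$, Lemma 3.3 gives
$$\mathbf R\mathcal Hom(A,B)\in D^{\ge1}_{\mathrm{coh}}(X)\quad\text{for all }A\in{}^pD^{\le0},\ B\in{}^pD^{\ge1}.\tag{4.1}$$
In particular $\operatorname{Hom}(A,B)=0$. The shift axioms are clear. Hence $({}^pD^{\le0},{}^pD^{\ge0})$ is a t-structure exactly when truncation triangles exist, and in that case it is tensor.

The category ${}^pD^{\le0}$ is closed under extensions. It determines $p$, because for $x\in Z$ we have $\mathcal O_{X_x}[-n]\in{}^pD^{\le0}$ if and only if $n\le p(x)$. Theorem A therefore follows from the next three propositions.

**Proposition 4.2.** *Every tensor t-structure $(\mathcal D^{\le0},\mathcal D^{\ge0})$ on $\mathcal D$ equals $({}^pD^{\le0},{}^pD^{\ge0})$ for some perversity $p$.*

*Proof.* Put $p(x)=\sup\{\sup_xA:A\in\mathcal D^{\le0}\}$. Supports of coherent sheaves are closed, so $p$ is a perversity. By definition, $\mathcal D^{\le0}\subseteq{}^pD^{\le0}$. By Lemmas 4.1(a) and 3.3, $\mathcal D^{\ge1}\subseteq{}^pD^{\ge1}$. Taking orthogonals in $\mathcal D$ and using (4.1), we obtain
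$${}^pD^{\le0}\subseteq{}^\perp(\mathcal D^{\ge1})=\mathcal D^{\le0},\qquad{}^pD^{\ge1}\subseteq(\mathcal D^{\le0})^\perp=\mathcal D^{\ge1}.$$
So both inclusions are equalities. ∎

**Proposition 4.3.** *If $({}^pD^{\le0},{}^pD^{\ge0})$ is a t-structure, then $p$ is admissible.*

*Proof.* Fix $y\in Z$. If $p(y)=+\infty$, there is nothing to prove. Otherwise choose an integer $n\ge p(y)$. Let $A\to F\to B\to A[1]$ be the truncation triangle of $F=\mathcal O_{X_y}[-n-1]$, with $A\in{}^pD^{\le0}$ and $B\in{}^pD^{\ge1}$.

Let $v$ be a generic lift of $y$. Then $F_v=k(v)[-n-1]$ and $\sup A_v\le n$, so $\operatorname{Hom}(A_v,F_v)=0$. By (4.1), we also have $\operatorname{Hom}(A_v,B_v[-1])=0$. The triangle then gives $\operatorname{Hom}(A_v,A_v)=0$. Thus $A_v=0$ and $B_v\cong F_v$, so $\operatorname{depth}_yB=n+1$.

For $x\in\overline{\{y\}}$, Lemma 3.5(a) now yields
$$p(x)+1\le\operatorname{depth}_xB\le n+1+\delta(y,x).$$
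If $p(y)=-\infty$, then $n$ is arbitrary. So $p=-\infty$ on $\overline{\{y\}}$, and both conditions hold at $y$.

If $p(y)$ is finite, take $n=p(y)$. The displayed inequality is then (A1). By Lemma 3.4, for $x$ in a nonempty open subset of $\overline{\{y\}}$ we have
$$p(x)+1\le\operatorname{depth}_xB=p(y)+1+d(y,x).$$
This is (A2). ∎

**Proposition 4.4.** *If $p$ is admissible, every $F\in\mathcal D$ fits into a distinguished triangle $A\to F\to B\to A[1]$ with $A\in{}^pD^{\le0}$ and $B\in{}^pD^{\ge1}$.*

*Proof.* Call a distinguished triangle $A\to F\to B\to A[1]$ in $\mathcal D$ an *approximation* if $A\in{}^pD^{\le0}$. One exists, with $A=0$. Put
$$\Sigma(B)=\{z\in Z:\operatorname{depth}_zB<p(z)+1\}.$$
This set lies in the closed set $\operatorname{Supp}B\subseteq Z$, so its closure in $|X|$ lies in $Z$.

Since $|X|$ is Noetherian, the sets $\overline{\Sigma(B)}$ attached to approximations have a minimal member $W$. We must show that $W=\emptyset$. Suppose not. Let $x$ be the generic point of an irreducible component of $W$. Let $u$ be a generic lift of $x$, and write $(R,\mathfrak m,k)$ for the local ring $\mathcal O_{U,u}$. In the following three steps, $A\to F\to B$ is any approximation with $\overline{\Sigma(B)}=W$.

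*Step 1: $x\in\Sigma(B)$.* Suppose that $\operatorname{depth}_xB\ge p(x)+1$. By Lemma 3.4 and (A2), there is a nonempty open subset $V\subseteq\overline{\{x\}}$ such that, for all $z\in V$,
$$\operatorname{depth}_zB=\operatorname{depth}_xB+d(x,z)\ge p(x)+1+d(x,z)\ge p(z)+1.$$
Removing the other components of $W$ from $V$ gives a nonempty open subset of $W$ disjoint from $\Sigma(B)$. This contradicts the density of $\Sigma(B)$ in $W$.

*Step 2: the number*
$$\ell(B)=\sum_{i\in\mathbb Z,\ i\le p(x)}\operatorname{length}_RH^i_{\mathfrak m}(B_u)$$
*is finite.* Let $i\le p(x)$ be an integer, and let $y\rightsquigarrow x$ with $y\ne x$. Then $y\notin W$. If $y\notin Z$, then $\operatorname{depth}_yB=\infty$. If $y\in Z$, then (A1) gives
$$\operatorname{depth}_yB+\delta(y,x)\ge p(y)+1+\delta(y,x)\ge p(x)+1>i.$$
So $H^i_{\mathfrak m}(B_u)$ has finite length by Lemma 3.5(b). Since $\mathbf R\Gamma_{\mathfrak m}B_u$ is bounded, only finitely many summands are nonzero, even when $p(x)=+\infty$.

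*Step 3: there is an approximation $A'\to F\to B'$ with $\overline{\Sigma(B')}=W$ and $\ell(B')<\ell(B)$.* By Step 1, $e=\operatorname{depth}_xB$ is an integer with $e\le p(x)$. Using the standard truncation, put
$$C=\tau^{\le e}\,\mathbf R\mathcal Hom(\mathcal O_{X_x},B).$$
The surjection $\mathcal O_X\to\mathcal O_{X_x}$ induces a morphism $C\to B$. Let $B'$ be its cone.

The complex $C$ has bounded coherent cohomology, is supported on $\overline{\{x\}}$, and lies in degrees $\le e$. Since $p\ge p(x)\ge e$ on $\overline{\{x\}}$, we have $C\in{}^pD^{\le0}$. By the octahedral axiom, the fibre $A'$ of the composite $F\to B\to B'$ sits in a triangle $A\to A'\to C\to A[1]$. Hence $A'\to F\to B'$ is an approximation.

The map $B\to B'$ is an isomorphism outside $\overline{\{x\}}$, so $\Sigma(B')\subseteq\Sigma(B)\cup\overline{\{x\}}\subseteq W$. By minimality, $\overline{\Sigma(B')}=W$.

Since $I_xR=\mathfrak m$, we have
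$$C_u=\tau^{\le e}\mathbf R\mathrm{Hom}_R(k,B_u)\cong\tau^{\le e}\mathbf R\mathrm{Hom}_R(k,\mathbf R\Gamma_{\mathfrak m}B_u).$$
By Lemma 3.2, $\inf\mathbf R\Gamma_{\mathfrak m}B_u=e$. Hence $C_u\cong\Omega[-e]$, where $\Omega\ne0$ is the socle of $H^e_{\mathfrak m}(B_u)$. The map $H^e_{\mathfrak m}(C_u)\to H^e_{\mathfrak m}(B_u)$ is the inclusion of this socle. The long exact sequence of local cohomology gives
$$H^e_{\mathfrak m}(B'_u)\cong H^e_{\mathfrak m}(B_u)/\Omega,\qquad H^i_{\mathfrak m}(B'_u)\cong H^i_{\mathfrak m}(B_u)\quad(i\ne e).$$
As $e\le p(x)$, it follows that $\ell(B')<\ell(B)$.

Iterating Step 3, with $W$, $x$ and $u$ fixed, gives an infinite strictly decreasing sequence of nonnegative integers. This contradiction shows that $W=\emptyset$. ∎

This completes the proof of Theorem A.

## 5. Proofs of the corollaries

*Proof of Corollary B.* Every t-structure is tensor by Lemma 4.1(c), and condition 2 is (A2). Let $T=R_{\mathfrak q}/\mathfrak pR_{\mathfrak q}$ and $S=\widehat T$.

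The support of $K^i(S)$ contains a prime lying over $(0)\subset T$ if and only if $K^i(S)\otimes_T\operatorname{Frac}T\ne0$. Since $K^i(S)$ is finite over $S$, this holds if and only if no nonzero element of $T$ annihilates $K^i(S)$. By Matlis duality, this says that $H^i_{\mathfrak q}(T)$ is a faithful $T$-module. By (3.1), $\delta(\mathfrak p,\mathfrak q)$ is the least such $i$. So condition 1 is (A1). ∎

Recall from [Če, §1] that a Noetherian scheme is *CM-excellent* if it is universally catenary, the formal fibres of its local rings are Cohen–Macaulay, and every integral closed subscheme has a nonempty open Cohen–Macaulay subscheme. We use three known facts.

- Schemes of finite type over a CM-excellent scheme are CM-excellent [Če, §1].
- Noetherian schemes with a dualizing complex are CM-excellent (see [Ha, Chapter V] and [CLMP]).
- A Noetherian local ring $R$ is universally catenary if and only if the completion of $R/\mathfrak p$ is equidimensional for every prime $\mathfrak p$ (Ratliff's theorem, [Ma, §31]).

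A *dualizing complex* on $X$ is an object of $D^b_{\mathrm{coh}}(X)$ whose pullback to a smooth presentation is dualizing.

**Proposition 5.1.** *A Noetherian scheme $X$ is CM-excellent if and only if it is CM-excellent along $|X|$. A Noetherian algebraic stack $X$ is CM-excellent along every $Z$ in each of the following cases:*

(a) *$X$ has a dualizing complex;*

(b) *$X$ is of finite type over a CM-excellent scheme $Y$.*

*Proof.* For a scheme, the rings $(S_{y,x})_P$ with $P\mapsto y$ are the local rings of the formal fibre of $\mathcal O_{X,x}$ over $y$. So the first assertion follows from Ratliff's theorem.

In cases (a) and (b), we may take $U$ to be CM-excellent. The reduced scheme $U_y$ then has a dense open Cohen–Macaulay subscheme. The Cohen–Macaulay property is smooth-local. Hence (E2) holds, and $U_y$ is Cohen–Macaulay at every point over $y$. The formal fibres of its local rings are Cohen–Macaulay, so $S_{y,x}$ is Cohen–Macaulay at every prime mapping to $y$.

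By Ratliff's theorem, it remains to show that $\mathcal O_{U_y,u}$ is equidimensional, where $u$ is a generic lift of $x$. Its minimal primes are the generic lifts $v$ of $y$ that specialize to $u$. We must show that $h(v)=\dim\mathcal O_{\overline{\{v\}},u}$ is independent of $v$.

(a) Let $\omega$ be the dualizing complex. The rule for localizing normalized dualizing complexes used in Lemma 2.2, together with Lemma 3.2, gives
$$h(v)=\operatorname{depth}\omega_u-\operatorname{depth}\omega_v=\operatorname{depth}_x\omega-\operatorname{depth}_y\omega.$$

(b) Let $\xi,\eta\in Y$ be the images of $x,y$. Since $Y$ is universally catenary, the dimension formula gives
$$h(v)=\dim\mathcal O_{\overline{\{\eta\}},\xi}+\operatorname{trdeg}_{k(\eta)}k(v)-\operatorname{trdeg}_{k(\xi)}k(u).$$
Let $v'$ be another such lift. As in Lemma 3.1, choose a scheme $U''$ étale over $U\times_XU$ and a generic point $v''$ of $U''_y$ lying over $v$ and $v'$.

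The relative dimension of $\pi$ is locally constant, so it takes the same value $r$ at $u$, $v$ and $v'$. Both projections $U''\to U$ are then smooth of relative dimension $r$ at $v''$, and $v''$ is a generic point of its fibre for each of them. Thus $k(v'')$ has transcendence degree $r$ over both $k(v)$ and $k(v')$. So these two fields have the same transcendence degree over $k(\eta)$, and $h(v)=h(v')$. ∎

*Proof of Corollary C.* For every prime $P$ of $S=S_{y,x}$,
$$\operatorname{depth}S_P+\dim S/P\le\dim S_P+\dim S/P\le\dim S.$$
The complete local ring $S$ is catenary, and all its minimal primes map to $y$. Hence (E1) is equivalent to $\delta(y,-)=c(y,-)$ on $\overline{\{y\}}$. Condition (E2) is equivalent to $d(y,-)=c(y,-)$ on a nonempty open subset of $\overline{\{y\}}$. Part 1 now follows from Theorem A.

For part 2, first note that $c(y,-)$ is a perversity on $\overline{\{y\}}$. Indeed, let $y\rightsquigarrow z\rightsquigarrow x$. A generic lift $u$ of $x$ is a specialization of a generic lift $w$ of $z$, and $\mathcal O_{U_y,w}$ is a localization of $\mathcal O_{U_y,u}$.

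Suppose that $c(y,-)$ defines a t-structure. Since $c(y,y)=0$, conditions (A1) and (A2) at $y$ say that $c(y,-)\le\delta(y,-)$ everywhere and $c(y,-)\le d(y,-)$ on a nonempty open set. By Lemma 3.1, these are equalities. So (E1) and (E2) hold at $y$.

Conversely, let $X$ be CM-excellent along $Z$, and let $y\rightsquigarrow z\rightsquigarrow x$ in $Z$. Choose a prime $P$ of $S=S_{y,x}$ minimal over $I_zS$. It lies over a generic lift $w$ of $z$. The local map $\mathcal O_{U_y,w}\to S_P$ is flat with zero-dimensional closed fibre, so $\dim S_P=c(y,z)$. As $S$ is equidimensional and catenary,
$$c(y,x)=\dim S_P+\dim S/P\le c(y,z)+c(z,x).$$
By part 1, applied to $\overline{\{y\}}$, the perversity $c(y,-)$ defines a t-structure. ∎

*Proof of Corollary D.* Take $\pi$ étale. Any two points of $U$ over $y$ are the images of a common point of a scheme étale over $U\times_XU$. Étale maps preserve the dimensions of local rings, so $\dim\mathcal O_{U_y,v}=0$ for every $v$ over $y$. Thus there are no proper specializations inside a fibre of $\pi$, and strict chains of specializations in $U$ map to strict chains in $|X|$.

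Generizations also lift along $\pi$, since every point of $U_y$ is a specialization of a generic lift of $y$. Hence $c(y,x)$ is the maximal length of a chain of specializations from $y$ to $x$ in $|X|$.

It follows that $c(y,x)=1$ for immediate specializations, and that $p$ is weak Cousin if and only if $p(x)\le p(y)+c(y,x)$ for all $y\rightsquigarrow x$ in $Z$. Part 1 now follows from $\delta\le c$, and part 2 from Corollary C(1). If $Z$ is catenary, then $c(y,-)$ is weak Cousin on $\overline{\{y\}}$ for every $y\in Z$. So part 3 follows from Corollary C(2). ∎

## 6. Examples

We call the t-structures with $p\equiv+\infty$ or $p\equiv-\infty$ *trivial*.

**Example 6.1 (weak Cousin is not necessary on Artin stacks).** Let $X=[\mathbb A^n_k/\mathrm{GL}_n]$, with $k$ a field and $n\ge1$. The space $|X|$ has two points $\eta\rightsquigarrow0$, and $c(\eta,0)=n$. By Corollary C, there are exactly $n+1$ nontrivial tensor t-structures on $D^b_{\mathrm{coh}}(X)$ up to shift, given by
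$$p(0)-p(\eta)\in\{0,\dots,n\}.$$
If this difference is at least $2$, then $p$ is not weak Cousin. Its pullback to $\mathbb A^n_k$ is then not admissible, as one sees by taking for $y$ the generic point of a line through the origin.

**Example 6.2 ((A2) does not imply (A1)).** Ferrand and Raynaud [FR, §3] constructed a two-dimensional Noetherian local domain $(R,\mathfrak m)$ whose completion has an embedded prime $P$. By flatness, $P$ lies over $(0)$. It is neither maximal nor minimal, so $\dim\widehat R/P=1$. Since $\operatorname{depth}\widehat R_P=0$, we get $\delta((0),\mathfrak m)=1$.

On the other hand, every perversity with values in $\{0,1\}$ is admissible, because $d(y,x)\ge1$ for $y\ne x$. So, up to shift, the nontrivial t-structures on $D^b(\operatorname{mod}R)$ are exactly those given by indicator functions of specialization-closed subsets.

The height function is weak Cousin. It satisfies (A2), as one sees by deleting the closed point from $\overline{\{y\}}$ when $y\neq\mathfrak m$. It violates (A1).

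**Example 6.3 ((A1) does not imply (A2)).** Let $k$ be algebraically closed, and let $T=k[s^4,s^3t,st^3,t^4]$. At its irrelevant ideal $\mathfrak n$, this domain has dimension $2$ and depth $1$. Take the tensor product over $k$ of countably infinitely many copies of $T$, and invert every element outside the union of the ideals generated by the copies of $\mathfrak n$.

By Hochster [Ho], the result is a Noetherian domain $R$ with infinitely many maximal ideals, in which each nonzero element lies in only finitely many of them. Its local ring at each maximal ideal has the form $(T\otimes_kL)_{\mathfrak n}$ for a field extension $L/k$.

All local rings of $R$ are excellent domains. So $\delta=c$, and the height function satisfies (A1). However, every nonempty open subset of $\operatorname{Spec}R$ contains a maximal ideal, where the height is $2$ and the depth is $1$. Thus (A2) fails at $(0)$. The height function therefore defines a t-structure on $D^b(\operatorname{mod}R_{\mathfrak q})$ for every prime $\mathfrak q$, but not on $D^b(\operatorname{mod}R)$.
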